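\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\title{Resolvent Powers and the Trace Class Property\\
for Dirac Operators on Open Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$, $D'$ be the generalized Dirac operators of two Clifford bundles of
bounded geometry which have finite $L_1$--Sobolev distance outside compact
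sets. A theorem of Eichhorn says that, after transfer to a common Hilbert
space, $e^{-tD^2}-e^{-tD'^2}$ and $De^{-tD^2}-D'e^{-tD'^2}$ are of trace class,
locally uniformly in $t>0$. We give a short proof from the Rellich embedding on
small balls, one resolvent identity and one Fourier series. It treats all
admitted perturbations and all Schwartz functions at once. It needs neither
heat kernels nor bounds for derivatives of the curvature.
\end{abstract}

\section{Introduction}

This paper has two aims: 1.\ a short proof of the trace class theorem on which
Eichhorn's relative index theory and relative spectral invariants \cite{E1}
rest, 2.\ its extension to weaker geometric hypotheses and to arbitrary
Schwartz functions of the operators. We consider Clifford bundles
$(E,h,\nabla,\cdot)\to(M^n,g)$ and $(E',h',\nabla',\cdot')\to(M'^n,g')$ over
connected open manifolds, with generalized Dirac operators $D$ and $D'$.
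Outside compact sets $K\subset M$, $K'\subset M'$ the manifolds and vector
bundles are identified:
\begin{equation}\label{ident}
\begin{gathered}
M\setminus K=M'\setminus K'=:\Omega,\qquad E|_\Omega=E'|_\Omega,\\
g,g' \text{ are quasi isometric on }\Omega,\text{ and so are } h,h'.
\end{gathered}
\end{equation}
With $|\eta|_{1,s}=\int_\Omega\sum_{l=0}^s|\nabla^l\eta|\,dvol_g$ we require
\begin{equation}\label{sob}
|g-g'|_{1,s}+|h-h'|_{1,s}+|\nabla-\nabla'|_{1,s}+|\cdot-\cdot'|_{1,s}<\infty .
\end{equation}
In \cite{E1} both bundles have bounded geometry of order $k\ge s=r+1>n+3$, and
$E'$ lies in the generalized component
${\rm gen\,comp}^{1,r+1}_{L,diff,rel}(E)$. From this we keep only
\eqref{ident} and \eqref{sob}, which are conditions (8.1)--(8.6) there.

The two $L_2$--spaces are placed in one Hilbert space $\HH$ as the images of
projections $P$, $P'$. The map $T_0$ which transfers $D'$ is bounded and
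invertible, but in general not unitary. Put $\tilde D'=T_0^*D'T_0$. The main
theorem of \cite{E1}, in its most general form (theorem 8.2 there), asserts that
\begin{equation}\label{main1}
e^{-tD^2}P-e^{-t\tilde D'^2}P'\qquad\text{and}\qquad
De^{-tD^2}P-\tilde D'e^{-t\tilde D'^2}P'
\end{equation}
are of trace class for $t>0$, with trace norms bounded on compact intervals
$[a_0,a_1]$, $a_0>0$. Its companion (theorem 8.7 there) asserts the same for
\begin{equation}\label{main2}
e^{-tD^2}P-e^{-tT_0^*D'^2T_0}P' .
\end{equation}
We prove both statements in theorem \ref{heat}, already for $k=0$ and $s=n+1$.
No result of \cite{E1} is used.

The proof in \cite{E1} (see also the monograph \cite{E2}) enlarges the class of
perturbations in four stages. Duhamel's principle produces up to twenty
integrals, whose integrands are factored into Hilbert--Schmidt operators by a
specially constructed weight. This draws on heat kernel bounds, finite
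propagation speed, Buser's inequality, a module structure theorem for Sobolev
spaces and a parametrix. Heat kernels also underlie the work of Bunke \cite{Bu}
on compact perturbations and of M\"uller and Salomonsen \cite{MS} on the scalar
Laplacian. Hempel, Post and Weder \cite{HPW} and Boldt and G\"uneysu \cite{BG}
work without a uniform bound for the injectivity radius. They estimate the
perturbation with a smoothing factor on each side, which suffices for wave
operators but is not the assertion \eqref{main1}.

Our ingredients come from trace class scattering theory in $\R^n$. The closest
models are Reed and Simon \cite{RS} and Yafaev \cite{Y1,Y2}, where Schatten
exponents are improved by moving weights past resolvents. Carron \cite{Ca} used
resolvent powers for operators which agree at infinity. Summing local trace
norms is an idea of Birman and Solomyak \cite{BS}, and the use of Fourier series
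for pairs of unitary operators goes back to Krein \cite{Kr}. What we add is an
arrangement of these ideas in which the geometry enters only through first
order estimates on small balls. In particular $T_0$ is never differentiated.
This matters because $T_0$ may jump along $\partial K'$, and $\tilde D'$ need
not be of Dirac type.

Section 2 collects standard facts. In section 3 we set up the common Hilbert
space and bound the perturbation by a function whose suprema over small sets
are summable. Section 4 shows that such a function, multiplied by the
$(n+2)$--nd power of the resolvent, is of trace class. In section 5 a resolvent
identity carries this over to the difference of the resolvents, and a Fourier
series completes the proof. Section 6 derives the relative index theorem. The
small time expansions which \cite{E1} uses in addition, for the local index
formula and for $\zeta$-- and $\eta$--functions, are a separate matter and are
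not treated here.

\section{Clifford bundles, Sobolev spaces and trace ideals}

Real bundles are complexified. Throughout, both Clifford bundles satisfy
\[
(I)\quad r_{inj}>0,\qquad\qquad
(B_0)\quad \text{the curvatures } R^g \text{ and } R^E \text{ are bounded}.
\]
This section applies to either of them. Constants $C$ never depend on the point
of the manifold, and $\chi_S$ is the characteristic function of a set $S$.

By $(I)$, $M$ is complete. Hence $D=\sum e_i\cdot\nabla_{e_i}$ is essentially
self adjoint on $C_c^\infty(E)$. In the Weitzenb\"ock formula
$D^2=\nabla^*\nabla+\mathcal R$ the endomorphism $\mathcal R$ is bounded by
$(B_0)$; see \cite[II.5, II.8]{LM} for both facts. So the closure of $D$ has
as domain the completion $W^1(E)$ of $C_c^\infty(E)$ in the norm
$(\|v\|^2+\|\nabla v\|^2)^{1/2}$, and
\begin{equation}\label{garding}
\|v\|_{W^1}\le C(\|v\|+\|Dv\|).
\end{equation}

By Rauch's comparison theorem there is $0<\rho<\min\{1,r_{inj}\}$ such that, in
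normal coordinates on any ball $B(x,\rho)$,
\begin{equation}\label{chart}
\tfrac12(\delta_{ij})\le(g_{ij})\le2(\delta_{ij}).
\end{equation}
In a radially parallel orthonormal frame of $E$ the connection form is
$\omega_y(X)=\int_0^1a\,R^E_{ay}(y,X)\,da$, so it is bounded uniformly in $x$.

We write $\|\ \|_q$, $1\le q\le\infty$, for the Schatten norms. Thus $\|\ \|_1$
is the trace norm and $\|\ \|_\infty$ the operator norm. We use H\"older's
inequality $\|XY\|_q\le\|X\|_{q_1}\|Y\|_{q_2}$, where $1/q=1/q_1+1/q_2$
\cite[ch.\ 2]{Si}, and its consequence
\begin{equation}\label{dom}
\|Xf\|\le\|Y_1f\|+\|Y_2f\|\ \text{ for all }f
\quad\Longrightarrow\quad \|X\|_q\le\sqrt2\,(\|Y_1\|_q+\|Y_2\|_q).
\end{equation}
Indeed, $X$ is then $f\mapsto(Y_1f,Y_2f)$ followed by an operator of norm at
most $\sqrt2$. From now on
\[
p=n+1,\qquad m=n+2 .
\]

\begin{lemma}\label{rellich}
Let $W_x\subset W^1(E)$ consist of the sections vanishing outside
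$B(x,\rho/2)$. The inclusion $\iota_x:W_x\to L_2(E)$ satisfies
$\|\iota_x\|_p\le C$.
\end{lemma}

\begin{proof}
In the above chart and frame these sections become vector valued functions on
the torus $\R^n/2\pi\Z^n$. The $L_2$-- and $W^1$--norms change by uniformly
bounded factors. On the torus the inclusion has the singular values
$(1+|\xi|^2)^{-1/2}$, $\xi\in\Z^n$, each repeated ${\rm rk}\,E$ times. They are
$p$--summable since $p>n$.
\end{proof}

\begin{defi}
A measurable function $w\ge0$ on $M$ belongs to $\ell_1(M)$ if for every
$\epsilon>0$ there are Borel sets $S_j$ of diameter at most $\epsilon$ and
numbers $w_j\ge0$ with
\[
w\le\sum_j w_j\chi_{S_j},\qquad \sum_jw_j<\infty .
\]
\end{defi}

Such functions are bounded. The class is closed under sums, and it contains
all bounded functions $w\ge0$ with compact support. Put
$\Omega_1=\{x\in M\mid\dist(x,K)\ge1\}$.

\begin{lemma}\label{ell1}
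Let $f_0,\dots,f_{n+1}\ge0$ be locally Lipschitz and integrable on $\Omega$,
with $|df_l|\le Cf_{l+1}$ almost everywhere for $l\le n$. Then
$\chi_{\Omega_1}f_0\in\ell_1(M)$.
\end{lemma}

\begin{proof}
Let $0<\delta<\rho/2$, $x\in\Omega_1$ and $B=B(x,\delta)\subset\Omega$. Define
$q_0=1,\dots,q_{n+1}=\infty$ by $1/q_a=1-a/(n+1)$. Since
$1/q_a-1/q_{a+1}<1/n$, the euclidean Sobolev inequality and \eqref{chart} give
\[
\|f_l\|_{L_{q_{a+1}}(B)}\le
C_\delta\big(\|f_l\|_{L_{q_a}(B)}+\|f_{l+1}\|_{L_{q_a}(B)}\big).
\]
After $n+1$ steps, $\sup_Bf_0\le C_\delta\int_B(f_0+\dots+f_{n+1})$. Choose a
maximal $\delta$--separated set $\{x_j\}$ in $\Omega_1$. The balls
$B(x_j,\delta)$ cover $\Omega_1$. They do so with bounded multiplicity, because
the balls $B(x_j,\delta/2)$ are disjoint and \eqref{chart} controls volumes.
Hence $\sum_j\sup_{B(x_j,\delta)}f_0<\infty$.
\end{proof}

\section{The admitted perturbations}

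For the rest of the paper we assume \eqref{ident}, and \eqref{sob} with
$s=n+1$. On $\Omega$ put
\[
w=|g-g'|+|h-h'|+|\nabla-\nabla'|+|\cdot-\cdot'| .
\]
By quasi isometry, primed and unprimed pointwise norms on $\Omega$ are
equivalent. We write $O(w)$ for a bundle map over $\Omega$ of pointwise norm at
most $Cw$. The operator $D$ is the composition of $\nabla$, $g^{-1}$ and the
Clifford multiplication, and likewise for $D'$. Therefore
\begin{equation}\label{diff}
|(D'-D)v|\le Cw\,(|v|+|\nabla v|)\qquad\text{on }\Omega,
\end{equation}
and the same holds with $\nabla'$ in place of $\nabla$.

\begin{lemma}\label{cutoff}
There is a function $\theta:\Omega\to[0,1]$, supported in $\Omega_1$, with the
following properties on both $M$ and $M'$. Its extension by zero is smooth,
$1-\theta$ has compact support, and
\[
w_0:=1-\theta+|d\theta|+\theta w
\]
is of class $\ell_1$.
\end{lemma}

\begin{proof}
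For $x\in\Omega$ let $d(x)=\dist_g(x,K)$ and $d'(x)=\dist_{g'}(x,K')$. A
shortest geodesic from $x$ to $K$, without its end point, lies in $\Omega$ and
has $g'$--length at most $Cd(x)$. It converges in the complete manifold $M'$,
and the limit cannot lie in $\Omega$. Thus $d'\le Cd$, and by symmetry
$d\le Cd'$. So any $\theta\in C^\infty(M,[0,1])$ which is $0$ for $d\le1$ and
$1$ for $d\ge2$ has the first two properties. (If $K=K'=\emptyset$, then
$\theta=1$.)

It remains to treat $\theta w$. Let $\eta$ be one of the four differences in
$w$. By Kato's inequality $|d|\nabla^l\eta||\le|\nabla^{l+1}\eta|$, lemma
\ref{ell1} applies to $f_l=|\nabla^l\eta|$.\footnote{In \cite{E1} the norm of
$g-g'$ is also defined with $f_0=|g-g'|$ and
$f_{l+1}=|(\nabla^g)^l(\nabla^g-\nabla^{g'})|$. Lemma \ref{ell1} applies to
these as well, since $\nabla^g(g-g')=(\nabla^{g'}-\nabla^g)g'$ gives
$|df_0|\le Cf_1$.}
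Hence $\chi_{\Omega_1}w\in\ell_1(M)$. Two points of $\Omega_1$ at $g$--distance
at most $\epsilon<1$ are joined by a shortest geodesic inside $\Omega$, so their
$g'$--distance is at most $C\epsilon$. Replacing the sets $S_j$ by
$S_j\cap\Omega_1$ shows that $\chi_{\Omega_1}w\in\ell_1(M')$ too.
\end{proof}

As in \cite{Bu,E1}, let
\[
\HH=L_2(K,E;g,h)\oplus L_2(K',E';g',h')\oplus L_2(\Omega,E;g,h).
\]
Let $P$ be the projection which annihilates the second summand and $P'$ the one
which annihilates the first. Then $P\HH=L_2(M,E)$, and $P'\HH$ is $L_2(M',E')$
with an equivalent scalar product.

\begin{defi}
An operator $T:P\HH\to L_2(M,E)$ or $T':P'\HH\to L_2(M',E')$ is
\emph{admissible} if it is given by a measurable bundle map which is bounded,
has a bounded inverse, and equals $1+O(w)$ on $\Omega$.
\end{defi}

Write $dvol_g=\alpha\,dvol_{g'}$ and $h'(u,v)=h(u,Hv)$ on $\Omega$. Then
$\alpha^{\pm1}$ and $H^{\pm1}$ are bounded and equal to $1+O(w)$. The adjoints
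of admissible operators are again bundle maps. On $\Omega$ we have
$T^*=T^\dagger$ and $T'^*=\alpha^{-1}T'^\dagger H$, where $\dagger$ is the
pointwise adjoint with respect to $h$. Consequently
\begin{equation}\label{near1}
T^{\pm1},\ T^*,\ T'^{\pm1},\ T'^*\quad\text{are bounded and equal to }
1+O(w)\text{ on }\Omega .
\end{equation}
We need two examples of $T'$. Both are the identity over $K'$, and over $\Omega$
\[
T_0=\alpha^{1/2},\qquad T_1=\alpha^{1/2}H^{-1/2}.
\]
The first is the map $iU$ of \cite[section 8]{E1}. The second is unitary.

Fix admissible $T$, $T'$ and put
\[
A=T^*DT\ \text{ on }\ T^{-1}W^1(E),\qquad
A'=T'^*D'T'\ \text{ on }\ T'^{-1}W^1(E').
\]
These operators are self adjoint in $P\HH$ and $P'\HH$, because $T$ and $T'$ are
bounded with bounded inverses. For $z=\pm i$ let
\[
R=(A-z)^{-1}P,\qquad R'=(A'-z)^{-1}P' .
\]

\section{Local resolvent estimates}

The only trace norm estimate which involves geometry is the following one. It
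concerns a single operator.

\begin{prop}\label{local}
Let $w_0\in\ell_1(M)$, and let $L:\dom A\to\HH$ be a linear map with
\[
\|Lu\|\le C\,\big\|\,w_0\,(|Tu|+|\nabla Tu|)\,\big\|_{L_2(M)} .
\]
Then $LR^m$ is of trace class. The same holds for $A'$, $T'$, $\nabla'$, $R'$
on $M'$.
\end{prop}

\begin{proof}
The two cases have the same proof. We work in $P\HH$. Fix $x\in M$ and put
$\epsilon=\rho/(2p+4)$. Let $\chi_l$, $0\le l\le p+1$, be the characteristic
functions of the shrinking balls $B(x,(p+2-l)\epsilon)$. For $l\le p$ choose a
smooth radial function $0\le\zeta_l\le\chi_l$ with compact support in the
$l$--th ball, equal to $1$ on the next one, and with $|d\zeta_l|\le2/\epsilon$.
Consider
\[
Y_l=\zeta_lTR^{l+1}:P\HH\longrightarrow W_x .
\]
Let $u=R^{l+1}f$ and $v=Tu$. Then $Dv=(T^*)^{-1}(R^lf+zu)$ and
$D(\zeta_lv)=\zeta_lDv+\grad\zeta_l\cdot v$. So \eqref{garding} gives
\[
\|Y_lf\|_{W^1}\le C\big(\|\chi_lR^lf\|+\|\chi_lR^lRf\|\big).
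\]
By \eqref{dom} and $\|R\|_\infty\le1$,
\begin{equation}\label{step}
\|Y_l\|_q\le C\|\chi_lR^l\|_q,\qquad1\le q\le\infty .
\end{equation}
On the other hand $\chi_{l+1}R^{l+1}=\chi_{l+1}T^{-1}\iota_xY_l$. Lemma
\ref{rellich}, H\"older's inequality and \eqref{step} yield
\[
\|\chi_{l+1}R^{l+1}\|_{p/(l+1)}\le C\|\chi_lR^l\|_{p/l},\qquad0\le l<p,
\]
where $p/0=\infty$. Starting from $\|\chi_0\|_\infty\le1$ we arrive at
$\|\chi_pR^p\|_1\le C$. Then \eqref{step} gives $\|Y_p\|_1\le C$.

Now put $\Gamma f=(TR^mf,\nabla TR^mf)\in L_2(E\oplus T^*M\otimes E)$. Since
$m=p+1$ and $\zeta_p=1$ on $B(x,\epsilon)$, we have shown
\[
\|\chi_{B(x,\epsilon)}\Gamma\|_1\le C\qquad\text{for all }x\in M .
\]
Choose $\bar w=\sum w_j\chi_{S_j}\ge w_0$ with $\sum w_j<\infty$ and
${\rm diam}\,S_j<\epsilon$. Then $\|\bar w\Gamma\|_1\le C\sum w_j<\infty$. As
$\|LR^mf\|\le C\|\bar w\Gamma f\|$, the assertion follows from \eqref{dom}.
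\end{proof}

\section{Trace class property under general perturbations}

\begin{theorem}\label{schwartz}
Assume $(I)$ and $(B_0)$ for both Clifford bundles, \eqref{ident}, and
\eqref{sob} with $s=n+1$. Let $T$, $T'$ be admissible. Then
\[
\varphi\longmapsto\varphi(A)P-\varphi(A')P'
\]
is a continuous linear map from the Schwartz space $\mathcal S(\R)$ to the
trace class operators on $\HH$.
\end{theorem}

We first compare the resolvents.

\begin{lemma}\label{res}
The operators $(R-R')R^m$ and $R'^m(R-R')$ are of trace class.
\end{lemma}

\begin{proof}
Define $J=T'^{-1}\theta T:P\HH\to P'\HH$. Since $d\theta$ and
$\theta(\nabla-\nabla')$ are bounded, multiplication by $\theta$ maps $W^1(E)$
into $W^1(E')$. Hence $J$ maps $\dom A$ into $\dom A'$, and $V=A'J-JA$ is
defined on $\dom A$. For $u\in\dom A$ and $v=Tu$ we have
\begin{align*}
(1-J)u&=(1-\theta)u+\theta\,(1-T'^{-1}T)u,\\
Vu&=T'^*(\grad'\theta\cdot'v)+\theta\,T'^*(D'-D)v
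   +\theta\,(T'^*-T'^{-1}TT^*)Dv .
\end{align*}
By \eqref{diff} and \eqref{near1}, both are bounded pointwise by
$Cw_0(|v|+|\nabla v|)$, with $w_0$ from lemma \ref{cutoff}. So $(1-J)R^m$ and
$VR^m$ are of trace class by proposition \ref{local}.

On $P\HH$ we have $(A'-z)JR=VR+J$, that is, $JR-R'J=R'VR$. Therefore
\[
(R-R')R^m=(1-J)R^{m+1}-R'(1-J)R^m+R'VR^{m+1},
\]
and each term on the right is of trace class.

Lemma \ref{cutoff}, \eqref{diff}, \eqref{near1} and proposition \ref{local} are
symmetric in the two bundles. Exchanging the bundles and replacing $z$ by
$\bar z$ shows that $(R'^*-R^*)(R'^*)^m$ is of trace class. Its adjoint is
$-R'^m(R-R')$.
\end{proof}

\begin{proof}[Proof of theorem \ref{schwartz}]
Take $z=-i$. The operators $Z=1-2iR$ and $Z'=1-2iR'$ are unitary on $\HH$: they
are the Cayley transforms of $A$ and $A'$, extended by the identity. For
$\varphi\in\mathcal S(\R)$ define $F$ on the unit circle by
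\[
F\Big(\frac{\lambda-i}{\lambda+i}\Big)=(\lambda+i)^{2m}\varphi(\lambda),
\qquad F(1)=0 .
\]
The derivative with respect to the angle is $\frac12(1+\lambda^2)\,d/d\lambda$.
So $F$ is smooth, and $\|F\|_{C^2}$ is a continuous seminorm of $\varphi$. Write
$F(\zeta)=\sum_{l\in\Z}c_l\zeta^l$. Parseval's identity and the Cauchy--Schwarz
inequality give $\sum|l|\,|c_l|\le C\|F\|_{C^2}$. Since
$\varphi(A)P=R^{2m}F(Z)$, and likewise for $A'$,
\begin{equation}\label{fourier}
\varphi(A)P-\varphi(A')P'
=(R^{2m}-R'^{2m})F(Z)+\sum_{l\in\Z}c_l\,R'^{2m}(Z^l-Z'^l).
\end{equation}
In the telescoping sum
\[
R^{2m}-R'^{2m}=\sum_{a+b=2m-1}R'^a(R-R')R^b
\]
every term has $a\ge m$ or $b\ge m$, so it is of trace class by lemma \ref{res}.
In the same way $Z^l-Z'^l$ is a sum of $|l|$ terms $\pm Z'^a(Z-Z')Z^b$ with
$a,b\in\Z$. Here $Z-Z'=-2i(R-R')$, and $Z'$ commutes with $R'$. Hence
\[
\|R'^{2m}(Z^l-Z'^l)\|_1\le2|l|\,\|R'^m(R-R')\|_1 .
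\]
Thus \eqref{fourier} has trace norm at most $C\|F\|_{C^2}$.
\end{proof}

Eichhorn's theorem is now a special case.

\begin{theorem}\label{heat}
Assume $(I)$ and $(B_0)$ for both Clifford bundles, \eqref{ident}, and
\eqref{sob} with $s=n+1$.

{\bf a)} For $t>0$ the two operators \eqref{main1} are of trace class and depend
continuously on $t$ in the trace norm. In particular their trace norms are
bounded on every interval $[a_0,a_1]$, $a_0>0$.

{\bf b)} The same is true of the operator \eqref{main2}.
\end{theorem}

\begin{proof}
a) Take $T=1$ and $T'=T_0$, so that $A=D$ and $A'=\tilde D'$. The functions
$e^{-t\lambda^2}$ and $\lambda e^{-t\lambda^2}$ depend continuously on $t>0$ as
elements of $\mathcal S(\R)$.

b) Give $E\oplus E$ the Clifford multiplication
$X\cdot(u_1,u_2)=(X\cdot u_2,X\cdot u_1)$, and do the same for $E'\oplus E'$.
The hypotheses persist. For $T=1$ and $T'=\diag(T_0,T_1)$ we get
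\[
A=\begin{pmatrix}0&D\\D&0\end{pmatrix},\qquad
A'=\begin{pmatrix}0&T_0^*D'T_1\\T_1^*D'T_0&0\end{pmatrix}.
\]
Both squares are diagonal. Since $T_1T_1^*=1$, their upper left entries are
$D^2$ and $T_0^*D'^2T_0$. Apply theorem \ref{schwartz} to $e^{-t\lambda^2}$ and
take the upper left entry.
\end{proof}

\begin{remarks}
{\bf 1.} The trace class theorems of sections 6 and 7 of \cite{E1} are the case
$K=K'=\emptyset$. With $T'=T_1$, theorem \ref{schwartz} compares $D$ with an
operator unitarily equivalent to $D'$, also when $h\ne h'$.

{\bf 2.} Condition \eqref{sob} served only to show
$\chi_{\Omega_1}w\in\ell_1(M)$, and can be replaced by this. For differential
forms and $D=d+d^*$ one has $w\le C(|g-g'|+|\nabla^g-\nabla^{g'}|)$. So for the
graded Laplace operator it suffices that $|g-g'|_{1,n+2}<\infty$.
\end{remarks}

\section{Relative index theory}

We keep the hypotheses of theorem \ref{schwartz} and record its consequences for
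the spectrum and the index.

\begin{prop}\label{spec}
The essential spectra of $A$ and $A'$ coincide, and the absolutely continuous
parts of $A$ and $A'$ are unitarily equivalent.
\end{prop}

\begin{proof}
A real number $\lambda$ lies outside $\sigma_e(A)$ if and only if $\varphi(A)$ is
compact for some $\varphi\in C_c^\infty(\R)$ with $\varphi(\lambda)\ne0$. This
proves the first claim. The function
$\kappa(\lambda)=\exp\big(2i\sqrt\pi\int_{-\infty}^\lambda e^{-y^2}dy\big)$ is a
diffeomorphism of $\R$ onto $S^1\setminus\{1\}$, and $\kappa-1\in\mathcal S(\R)$.
So $\kappa(A)$ and $\kappa(A')$, extended by the identity, are unitary operators
on $\HH$ with trace class difference. By the Birman--Krein theorem \cite{BK},
two such operators have unitarily equivalent absolutely continuous parts. Now
apply $\kappa^{-1}$.
\end{proof}

Suppose in addition that $E$ and $E'$ are graded by parallel self adjoint
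involutions $\tau$ which anticommute with the Clifford multiplications and agree
over $\Omega$. Suppose also that $T$ and $T'$ commute with $\tau$, as $1$, $T_0$
and $T_1$ do. Then $\tau$ acts on $\HH$ and anticommutes with $A$ and $A'$.

\begin{theorem}
{\bf a)} The number $\ind(D,D'):=\tr\tau(e^{-tA^2}P-e^{-tA'^2}P')$ does not
depend on $t>0$.

{\bf b)} If $\inf\sigma_e(D^2)>0$, then $\inf\sigma_e(D'^2)>0$ and
\[
\ind(D,D')=\ind D^+-\ind D'^+ .
\]
\end{theorem}

\begin{proof}
Let $\psi\in\mathcal S(\R)$ be odd. Then $X=\psi(A)P$ and $X'=\psi(A')P'$
anticommute with $\tau$, and $X-X'$ is of trace class. The operator
$2(X^2-X'^2)$ is the anticommutator of $X+X'$ and $X-X'$. Cyclicity of the trace
therefore gives
\begin{equation}\label{str}
\tr\tau\big(\psi(A)^2P-\psi(A')^2P'\big)=0 .
\end{equation}

a) The curve $t\mapsto e^{-t\lambda^2}$ is differentiable in $\mathcal S(\R)$,
with derivative $-\psi^2$ for $\psi=\lambda e^{-t\lambda^2/2}$. Apply theorem
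\ref{schwartz} and \eqref{str}.

b) The operator $A$ is Fredholm exactly when $D$ is, and $\ker A=T^{-1}\ker D$
as graded spaces. The same holds for $A'$ and $D'$. By proposition \ref{spec}
all four are Fredholm. Choose a smooth odd function $\beta$ which equals
${\rm sign}\,\lambda$ outside an interval $[-\mu,\mu]$ containing no nonzero
spectrum of $A$ or $A'$. For $\psi=\beta e^{-t\lambda^2/2}$, the operator
$\psi(A)^2$ is $e^{-tA^2}$ minus the projection onto $\ker A$, and likewise for
$A'$. Now \eqref{str} is the assertion.
\end{proof}

\end{document}
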